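# Learning in Discounted Stochastic Games Requires Resets

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the number of simulator calls needed to find an $\epsilon$-equilibrium of a zero-sum stochastic game with $S$ states, $A$ and $B$ actions, and effective horizon $H=1/(1-\gamma)$. The known lower bound is the single-agent rate $S(A+B)H^3/\epsilon^2$, while known algorithms exceed it by a factor of either $\min\{A,B\}$ or $H$. We prove that one of these factors must be paid. Once $S\ge\min\{A,B,H\}^8$, the minimax sample complexity is
$$\tilde\Theta\Big(\frac{S}{\epsilon^2}\min\big\{ABH^3,\ (A+B)H^4\big\}\Big).$$
The extra factor counts *resets*. A learner that locks its value estimates and runs no-regret dynamics at each state must start over when the estimates move, and we build games in which every algorithm pays this cost. We give a matching local learning algorithm, which outputs stationary policies after $\tilde O(H)$ resets. A variant needs only $\tilde O(S)$ resets, so the hardness does require many states.

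## 1 Introduction

Agents for competitive tasks are often trained in a simulator, and the cost of training is the number of simulated transitions. The basic model for such tasks is the discounted zero-sum stochastic game (Shapley [1953]). How many transitions does it take to learn an equilibrium?

With one player the answer is $\tilde\Theta(SAH^3/\epsilon^2)$ (Azar et al. [2013], Sidford et al. [2018]). Games in which the players take turns are no harder (Sidford et al. [2020]). For simultaneous moves, Zhang et al. [2020] proved an upper bound of $\tilde O(SABH^3/\epsilon^2)$ and a lower bound of $\tilde\Omega(S(A+B)H^3/\epsilon^2)$. The product $AB$ is the price of estimating a transition for every pair of actions.

*Local learning* avoids this product. In the form given by Brown [2021], the players lock estimates of downstream values and run no-regret algorithms at each state, adding the estimate for the next state to each reward. Brown points out that local play can change sharply under a small change in these estimates, so his algorithm resets upstream learners whenever an estimate changes. Its cost is governed by the number of resets.

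With a simulator and a finite horizon, backward induction needs no resets. Li et al. [2022] showed that it learns games with time-varying transitions at the single-agent rate. A discounted game has no last step to start from. One can unroll it for $\tilde O(H)$ steps, but this relearns every state $\tilde O(H)$ times and costs $\tilde O(S(A+B)H^4/\epsilon^2)$. To our knowledge, it has remained open whether the lower bound of Zhang et al. can be attained. We show that it cannot.

### 1.1 Results and Techniques

The table lists bounds as multiples of $S(A+B)H^3/\epsilon^2$, up to logarithmic factors.

| | Upper bound | Lower bound |
|---|---|---|
| Zhang et al. [2020] | $\min\{A,B\}$ | $1$ |
| Li et al. [2022], unrolled (non-stationary policies) | $H$ | |
| This paper | $\min\{H,S\}$ | $\min\{A,B,H,S^{1/8}\}$ |

Our main result is the lower bound (Theorem 1). It holds with known rewards, fully adaptive sampling, history-dependent output policies, and a single initial state. The hard games store many independent search problems in the same states, one for each action of the minimizing player. A sample is informative about only one problem, yet a near-optimal policy reveals the solution to all of them.

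Our algorithms follow the lock-and-reset scheme. In each epoch we lock a value vector and hold a short contest between two multiplicative-weights learners at every state. The winner's average strategy certifies an inequality that remains valid after the reset. Moving each estimate slightly in the winner's favor gives a polynomial-time algorithm with $\tilde O(H)$ epochs (Theorem 2). Choosing the estimates by a halving rule gives $\tilde O(S)$ epochs (Theorem 3). The latter algorithm takes exponential time, but it is the first we know of that is both cubic in $H$ and linear in $A+B$. Most proofs are in Appendix A.

### 1.2 Comparison with Related Work

Zhang et al. [2020] also prove an $SABH^3/\epsilon^2$ lower bound for algorithms that must sample before seeing the rewards. Our bound has no such restriction. Chen et al. [2026] give a recent account of the simulator setting.

Per-state no-regret learning also underlies V-learning (Bai et al. [2020]). Repeated relearning appears in the general-sum algorithms of Cui et al. [2023] and Wang et al. [2023]. These works concern episodic play without a simulator, as do the regret bounds against an unobserved opponent of Liu et al. [2026].

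Several of our tools come from other areas. The search problem adapts the pointer functions of Göös et al. [2015] and the cheat sheets of Aaronson et al. [2016], which Ambainis et al. [2016] used to separate query complexity from unambiguous certificate size. We hide the pointers with the coset coding of Ozarow and Wyner [1984]. What is new here is the embedding of many such problems into the same states of one game.

The local update is the Prod rule (Cesa-Bianchi et al. [2007]). Its analysis uses versions of the total-variance argument of Azar et al. [2013] and the monotonicity technique of Sidford et al. [2018]. The halving rule adapts the balanced query points of Chen et al. [2024] for $\ell_\infty$ contractions.

## 2 Equilibria in Discounted Stochastic Games

**Definition 1 (Discounted Zero-Sum Stochastic Games).** A game has $S$ states, an initial state $s_0$, and two players, Max and Min, with $A$ and $B$ actions. At state $s$ they simultaneously choose $a$ and $b$. Max receives $r(s,a,b)\in[0,1]$ from Min, and the next state is drawn from $p(\cdot\mid s,a,b)$. Rewards are discounted by $\gamma=1-1/H$.

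A policy may be randomized and may depend on the history. It is *stationary* if it depends only on the current state. We write $V^{\mu,\nu}(s)$ for the expected discounted reward under policies $\mu,\nu$. The value $V^*$ is the unique solution of the Bellman equation, which says that $V^*(s)$ is the value of the matrix game with entries $r(s,a,b)+\gamma\,\mathbb E[V^*(s')]$.

**Definition 2 (Approximate Equilibria).** A pair $(\mu,\nu)$ is an *$\epsilon$-equilibrium at $s$* if
$$\inf_{\nu'}V^{\mu,\nu'}(s)\ge V^*(s)-\epsilon\qquad\text{and}\qquad \sup_{\mu'}V^{\mu',\nu}(s)\le V^*(s)+\epsilon .$$

Up to a factor of two, this is the usual notion of an $\epsilon$-Nash equilibrium. The learner knows $r$ and $\gamma$. A *sample* is one draw from $p(\cdot\mid s,a,b)$ at a triple of its choice. We assume $0<\epsilon\le H$, and tildes hide logarithms of the parameters.

**Proposition 1 (Zhang et al. [2020], Yan et al. [2024]).** *A stationary $\epsilon$-equilibrium at $s_0$ can be computed with probability $1-\delta$ from $\tilde O(SABH^3/\epsilon^2)$ samples.*

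The first reference covers $\epsilon\le\sqrt H$. The full range is the case of uniformly distributed data in the second. We use this proposition only in Corollary 1.1.

## 3 Hardness of Learning in Discounted Games

**Theorem 1.** *There are constants $c_0,C>0$ for which the following holds. Let $A,B\ge2$, $S\ge C$, $H\ge C\log S$ and $\epsilon\le c_0H$. Suppose an algorithm outputs an $\epsilon$-equilibrium at $s_0$ with probability at least $2/3$ in every game with these parameters. Then in some such game its expected number of samples is at least*
$$c_0\,\frac{S(A+B)H^3}{\epsilon^2\log S}\,\min\Big\{A,\ B,\ \frac{H}{\log S},\ S^{1/8}\Big\}.$$

The proof, in Appendix A.1, groups the states into *cells*. For each action $k$ of Min, a cell stores one bit, which says whether some hidden action of Max earns a small bonus against $k$. The bits for action $k$ form the $k$th *board*. Each board has a secret row, and finding it requires reading a constant fraction of the board.

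The difficulty is to make the equilibrium depend on all the boards. If Min mixed over many actions at a state, each bonus would be diluted. We therefore use boards whose solutions are hard to find but can be verified from a small, unambiguous set of cells. Different boards can then use disjoint cells in equilibrium.

The verification is carried out by a monotone circuit, whose gates are states. The cells that verify board $k$ have values of magnitude at least a threshold $D_k$, and the gaps between the thresholds force Min to play $k$ there. There is room for $\tilde\Theta(H)$ thresholds.

Together with Proposition 1 and Theorem 2, this determines the minimax rate.

**Corollary 1.1.** *Under the conditions of Theorem 1, if $S\ge\min\{A,B,H\}^8$, the minimax sample complexity is $\tilde\Theta\big(S\min\{ABH^3,(A+B)H^4\}/\epsilon^2\big)$, whether or not the output must be stationary.*

## 4 Learning in Discounted Games via Locked Values

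### 4.1 Learning at a Single State

For $x\in[0,H]^S$ and a transition $(s,a,b,s')$, define
$$Y^x=r(s,a,b)+\gamma x(s')-x(s)\in[-H,H].$$
Let $\alpha=\epsilon/(104H^2)$ and $f(y)=y/(1-\alpha y)$. On $[-H,H]$ the function $f$ is increasing and satisfies $f(y)\le y+2\alpha y^2$.

**Algorithm 1: Local Contest.** The input is a state $s$, a locked vector $x$, and $\delta'\in(0,1)$. Give each action of Max weight $1/A$ and each action of Min weight $1/B$. Let $T=\lceil 2\ln((A+B)/\delta')/(\alpha^2H)\rceil$. For $t=1,\dots,T$, with all draws independent:

- Let $\mu_t$ and $\nu_t$ be the normalized weights of the two players.
- For each $a$, draw $b\sim\nu_t$, take a sample, and multiply the weight of $a$ by $1+\alpha Y^x$.
- For each $b$, draw $a\sim\mu_t$, take a sample, and multiply the weight of $b$ by $1-\alpha Y^x$.

The player with the larger final total weight *wins at $(s,x)$*, with ties going to Max. The winner records its average strategy, $\bar\mu=\frac1T\sum_t\mu_t$ or $\bar\nu=\frac1T\sum_t\nu_t$.

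**Lemma 1.** *With probability at least $1-2\delta'$, the following holds. If Max wins, then $\mathbb E_{a\sim\bar\mu,\,s'}f(Y^x)\ge-\alpha H$ for every $b$. If Min wins, then $\mathbb E_{b\sim\bar\nu,\,s'}f(-Y^x)\ge-\alpha H$ for every $a$.*

### 4.2 Certified Value Estimates

For a vector $z$, write $\max(z)$ for its largest entry. Given any collection of contests, define
$$\underline v(s)=\max\Big(\{0\}\cup\{x(s)-\gamma\max(x-\underline v):\text{Max won at }(s,x)\}\Big),\tag{1}$$
$$\overline v(s)=\min\Big(\{H\}\cup\{x(s)+\gamma\max(\overline v-x):\text{Min won at }(s,x)\}\Big).\tag{2}$$
The right-hand sides are $\gamma$-contractions, so both vectors are well defined.

Both lie in $[0,H]^S$. Indeed, if $x$ attains the maximum in (1), then $\underline v(s)\le x(s)-\gamma(x(s)-\underline v(s))$, which gives $\underline v(s)\le x(s)$. The argument for $\overline v$ is symmetric.

Let $\hat\mu(s)$ be the strategy recorded in a contest that attains (1), and let $\hat\nu(s)$ be the one for (2). If no contest attains the extremum, choose any action.

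**Lemma 2.** *Suppose the conclusion of Lemma 1 holds for every contest and $\max(\overline v-\underline v)\le\epsilon/2$. Then $(\hat\mu,\hat\nu)$ is an $\epsilon$-equilibrium at every state.*

It remains to choose locked vectors that close the gap between $\underline v$ and $\overline v$ in few epochs.

### 4.3 Discounted Local Learning

**Algorithm 2: Discounted Local Learning.** Initialize $d=H/2$ and $x(s)=H/2$ for all $s$. While $d>\epsilon/4$, run the following epoch:

- Lock $x$ and run a fresh copy of Algorithm 1 at every state.
- Raise $x(s)$ by $d/(2H)$ where Max won, and lower it by $d/(2H)$ where Min won.
- Replace $d$ by $d-d/(2H)$.

Return $(\hat\mu,\hat\nu)$, computed from the contests of all epochs.

**Theorem 2.** *With probability at least $1-\delta$, Algorithm 2 returns stationary policies that form an $\epsilon$-equilibrium at every state. It uses $\tilde O(S(A+B)H^4/\epsilon^2)$ samples.*

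The main step is a deterministic bound on the number of resets.

**Lemma 3.** *Algorithm 2 keeps $x$ in $[0,H]^S$, runs for at most $1+2H\ln(2H/\epsilon)$ epochs, and ends with $\max(\overline v-\underline v)\le\epsilon/2$.*

*Proof.* Each coordinate of $x$ moves by exactly the decrease in $d$, so it moves by at most $H/2$ in total. The epoch bound follows from the geometric decay of $d$.

Let $\underline v,\overline v$ be the final certified vectors. We claim that $x-\underline v\le d$ and $\overline v-x\le d$ in every coordinate at all times. This holds initially. Suppose it holds at the start of an epoch in which Max wins at $s$. By (1), $x(s)-\underline v(s)\le\gamma d=d-d/H$. After $x(s)$ is raised by $d/(2H)$, both $x(s)-\underline v(s)$ and $\overline v(s)-x(s)$ are at most $d-d/(2H)$. A win by Min is symmetric. At termination, $\overline v-\underline v\le2d\le\epsilon/2$. ∎

## 5 When Can We Get the Single-Agent Rate?

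Theorem 1 needs the number of states to be polynomial in the horizon. Some such condition is necessary, because the number of resets can be bounded in terms of $S$ instead.

Let $\zeta=\epsilon/(8H)$. A *candidate* is a pair $(y,z)\in[0,2H]^S\times[-H,H]^S$ whose entries are multiples of $\zeta$, with $z(s)>y(s)$ for some $s$. It represents a way in which the certified values could end up far apart. Define
$$\phi_{y,z}(x)=\max\{\max(x-y),\ \max(z-x)\},$$
which is positive for every $x$.

**Algorithm 3: Balanced Local Learning.** While candidates remain, run the following epoch:

- Lock a vector $x\in[0,H]^S$ that minimizes the sum of $\phi_{y,z}(x)$ over the remaining candidates.
- Run a fresh copy of Algorithm 1 at every state.
- Delete $(y,z)$ if Max won at some $s$ with $x(s)-y(s)=\phi_{y,z}(x)$, or Min won at some $s$ with $z(s)-x(s)=\phi_{y,z}(x)$.

Return $(\hat\mu,\hat\nu)$, computed from the contests of all epochs.

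**Theorem 3.** *With probability at least $1-\delta$, Algorithm 3 returns stationary policies that form an $\epsilon$-equilibrium at every state. It uses $\tilde O(S^2(A+B)H^3/\epsilon^2)$ samples.*

The single-agent rate is therefore attainable, up to logarithms, whenever one of $A,B,H,S$ is small. It is unattainable when all four are large and polynomially related. We leave open the exact exponent of $S$ in the overhead, which lies between $1/8$ and $1$, and whether Theorem 3 can be achieved in polynomial time.

## References

- S. Aaronson, S. Ben-David, and R. Kothari. Separations in query complexity using cheat sheets. *STOC*, 2016.
- A. Ambainis, M. Kokainis, and R. Kothari. Nearly optimal separations between communication (or query) complexity and partitions. *CCC*, 2016.
- M. G. Azar, R. Munos, and H. J. Kappen. Minimax PAC bounds on the sample complexity of reinforcement learning with a generative model. *Machine Learning*, 2013.
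- Y. Bai, C. Jin, and T. Yu. Near-optimal reinforcement learning with self-play. *NeurIPS*, 2020.
- W. Brown. Learning in multi-player stochastic games. *UAI*, 2021.
- N. Cesa-Bianchi, Y. Mansour, and G. Stoltz. Improved second-order bounds for prediction with expert advice. *Machine Learning*, 2007.
- X. Chen, Y. Li, and M. Yannakakis. Computing a fixed point of contraction maps in polynomial queries. *STOC*, 2024.
- Y. Chen, Y. Chi, J. Fan, G. Li, Y. Wei, and Y. Yan. Statistical foundations of reinforcement learning: A non-asymptotic perspective. arXiv:2610.41903, 2026.
- Q. Cui, K. Zhang, and S. S. Du. Breaking the curse of multiagents in a large state space: RL in Markov games with independent linear function approximation. *COLT*, 2023.
- M. Göös, T. Pitassi, and T. Watson. Deterministic communication vs. partition number. *FOCS*, 2015.
- G. Li, Y. Chi, Y. Wei, and Y. Chen. Minimax-optimal multi-agent RL in Markov games with a generative model. *NeurIPS*, 2022.
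- J. Liu, H. Luo, L. J. Ratliff, and Z. Zhang. Near-optimal $\sqrt K$-regret for online learning in uninformed Markov games. arXiv:2611.01649, 2026.
- L. H. Ozarow and A. D. Wyner. Wire-tap channel II. *AT&T Bell Laboratories Technical Journal*, 1984.
- L. S. Shapley. Stochastic games. *PNAS*, 1953.
- A. Sidford, M. Wang, X. Wu, L. F. Yang, and Y. Ye. Near-optimal time and sample complexities for solving Markov decision processes with a generative model. *NeurIPS*, 2018.
- A. Sidford, M. Wang, L. F. Yang, and Y. Ye. Solving discounted stochastic two-player games with near-optimal time and sample complexity. *AISTATS*, 2020.
- Y. Wang, Q. Liu, Y. Bai, and C. Jin. Breaking the curse of multiagency: Provably efficient decentralized multi-agent RL with function approximation. *COLT*, 2023.
- Y. Yan, G. Li, Y. Chen, and J. Fan. Model-based reinforcement learning for offline zero-sum Markov games. *Operations Research*, 2024.
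- K. Zhang, S. M. Kakade, T. Başar, and L. F. Yang. Model-based multi-agent RL in zero-sum Markov games with near-optimal sample complexity. *NeurIPS*, 2020.

## A Omitted Proofs

Appendix A.1 proves the lower bound. Appendices A.2 and A.3 analyze the two algorithms.

### A.1 Proofs for Section 3: Hardness of Learning in Discounted Games

By exchanging the players, we may assume $A\ge B$. We use rewards in $[-1,1]$. The map $r\mapsto(1+r)/2$ restores the original range and halves all differences in value. With absolute constants $C_1,C_2$ to be fixed in A.1.2, set
$$\ell=\lceil C_1\log S\rceil,\qquad D=\frac H\ell,\qquad \theta=\frac{11\epsilon}{H},\qquad R=\Big\lfloor\min\Big\{\frac B2,\ \frac D{40},\ \Big(\frac S{C_2}\Big)^{1/8}\Big\}\Big\rfloor .$$
For suitable $c_0$ and $C$, the hypotheses give $R\ge1$ and $\theta\le1/30$.

#### A.1.1 Boards and Certificates

Let $m=100R^2$, and let $n$ be the least power of two with $n\ge1000mR^2$. Then $\kappa=m\log_2n$ is at most $n/16$. We identify $[n]^m$ with $\mathbb F_2^\kappa$.

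Fix $G\in\mathbb F_2^{\kappa\times n}$ such that $u^\top G$ has Hamming weight at least $n/4$ for every $u\ne0$. Such a matrix exists, since a random one fails with probability at most $2^\kappa e^{-n/8}<1$. It has full row rank.

There are $m$ rows of *cells*. Row $i$ has *guard cells* $(i,j)$ and *data cells* $(i,j,v)$, for $j\in[n]$ and $v\in\{0,1\}$. A random *board* is drawn as follows:

- Choose a secret row $\rho\in[m]$ and a vector of *holes* $\sigma\in[n]^m$, uniformly and independently.
- Choose a uniform word $w_i\in\mathbb F_2^n$ for each $i\neq\rho$. Choose $w_\rho$ uniformly subject to $Gw_\rho=\sigma$.
- Guard cell $(i,j)$ is *off* if $i\ne\rho$ and $j=\sigma(i)$, and is *on* otherwise. Data cell $(i,j,v)$ is on exactly when $w_i(j)=v$.

So the secret row is the only row with no guard cell off, and its word encodes where the other rows have their holes.

Draw $R$ independent boards on the same cells. Write $\rho_k,\sigma_k$ for the parameters of board $k$, and $w^k$ for the word of its secret row. The boards are *regular* if $\rho_1,\dots,\rho_R$ are distinct and, for each $i$, the holes $\sigma_1(i),\dots,\sigma_R(i)$ are distinct. Regularity fails with probability at most $\binom R2(1/m+m/n)<0.01$.

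The certificate of board $k$ consists of the sets
$$P_k=\{(\rho_k,j): j\neq\sigma_b(\rho_k)\text{ for all }b<k\}\ \cup\ \{(\rho_k,j,w^k(j)):j\in[n]\},$$
$$N_k=\{(i,\sigma_k(i)): i\notin\{\rho_1,\dots,\rho_k\}\}\ \cup\ \{(\rho_k,j,1-w^k(j)):j\in[n]\}.$$
In board $k$, the cells of $P_k$ are on and the cells of $N_k$ are off.

For regular boards, all $2R$ sets are pairwise disjoint. The one case that needs checking is a guard cell of $N_b$ in row $\rho_k$. This occurs only for $b<k$, and such a cell is excluded from $P_k$.

**Lemma 4.** *There are monotone circuits $\mathcal C_1,\dots,\mathcal C_R$ that do not depend on the boards, each with fan-in two, size $O(R^7)$ and depth $O(\log 2R)$, such that:*

1. *The inputs of $\mathcal C_k$ are a variable $y_c$ for each cell $c$ and the outputs of earlier circuits.*
2. *Its outputs are labelled by the statements $[\rho_k=i]$, $[\sigma_k(i)=j]$, $[c\in P_k]$, $[c\in N_k]$ and their negations.*
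3. *Suppose the boards are regular, all earlier outputs are correct, $y=1$ on $P_k$, and $y=0$ on $N_k$. Then all outputs of $\mathcal C_k$ are correct, regardless of the other variables.*

*Proof.* Compute $[\rho_k=i]$ as
$$\bigwedge_{b<k}[\rho_b\ne i]\ \wedge\ \bigwedge_{j\in[n]}\Big(y_{(i,j)}\vee\bigvee_{b<k}[\sigma_b(i)=j]\Big).$$
This is true for $i=\rho_k$, by regularity and the definition of $P_k$. It is false if $i=\rho_b$ for some $b<k$. For any other row, the clause $j=\sigma_k(i)$ is false, because $(i,j)\in N_k$ and the holes in row $i$ are distinct.

Next compute
$$[\rho_k\ne i]=\bigvee_{i'\ne i}[\rho_k=i'],\qquad [w^k(j)=v]=\bigvee_i\big([\rho_k=i]\wedge y_{(i,j,v)}\big).$$
The second formula is correct because every data cell in row $\rho_k$ lies in $P_k\cup N_k$.

We now have each bit of $w^k$ together with its negation. By De Morgan's laws, any Boolean circuit in these bits can be made monotone at a constant-factor cost, while computing every gate and its negation. The bits of $\sigma_k=Gw^k$ are parities, which balanced trees compute. Each statement $[\sigma_k(i)=j]$ is a conjunction of $\log_2n$ such bits or their negations. Each of $[c\in P_k]$ and $[c\in N_k]$ is a conjunction of $O(R)$ statements already computed. The total size is $O(mn(R+\log n))=O(R^7)$, and the depth is logarithmic. ∎

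For each cell $c$ we add a *selector* circuit
$$\mathrm{sel}_c=\bigvee_{k\in[R]}\Big([c\in P_k]\wedge\bigwedge_{b<k}[c\notin N_b]\Big).$$
Altogether there are $O(R^8)$ gates.

#### A.1.2 The Game

The absorbing states Win, Lose and Draw have rewards $1$, $-1$ and $0$. All other rewards are $0$. The remaining states are of four kinds.

- **Gates.** Each gate is a state. At an OR gate Max chooses which input to move to, and at an AND gate Min does. The input $y_c$ is the state of cell $c$.
- **Cells.** Each cell is the root of a balanced binary tree of choices by Max, with $g=\lfloor S/(12mn)\rfloor$ leaves. The leaves are called *tests*.
- **Start.** At $s_0$, Min names some $k\in[R]$. Max then chooses a row $i$ through a balanced binary tree. Finally, Min chooses between Draw and the gate $[\rho_k=i]$.
- **Tests.** At a test, Min chooses a *column* $b\in[R]$. Max has $R$ *challenges* and $A-R$ *arms*.

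Each cell thus has $K=g(A-R)$ arms across its tests. For every $b$ such that cell $c$ is on in board $b$, one of these $K$ arms is *planted for $b$*, uniformly and independently. The actions at a test of $c$ determine a next state and a bonus $\beta$:

| Action of Max | Column | Next state | Bonus $\beta$ |
|---|---|---|---|
| arm not planted for $b$ | $b$ | $\mathrm{sel}_c$ | $-5$ |
| arm planted for $b$ | $b$ | $\mathrm{sel}_c$ | $15$ |
| challenge $k$ | $b\le k$ | $[c\notin N_b]$ | $-5$ |
| challenge $k$ | $b>k$ | $[c\in P_k]$ | $15$ |

Play moves to the listed state with probability $1-1/D$. It moves to Win with probability $(1+\beta\theta)/(2D)$, and to Lose with probability $(1-\beta\theta)/(2D)$.

Surplus actions duplicate existing ones, and surplus states are unreachable. The cell trees use at most $S/2$ states. Choose $C_2$ so that $g\ge1$ and all other states number at most $S/2$. Choose $C_1$ so that each circuit $\mathcal C_k$, each selector, each cell tree including its test, and the start gadget are traversed in at most $\ell$ steps. Only the planted arms depend on the boards.

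We measure values in units of $\theta H/D$. An entry of the matrix game at a test is then
$$\gamma\big[(1-1/D)\,V(\text{next state})+\beta\big].\tag{3}$$
Define the thresholds $D_k=D-20(k-1)$, which lie in $[D/2,D]$.

**Lemma 5.** *If the boards are regular, each output of $\mathcal C_k$ has $V^*\ge D_k-1$ if its statement is true, and $V^*\le-(D_k-1)$ if it is false.*

*Proof.* Assign a real number $y_c$ to each cell. Every cycle of non-absorbing states passes through a cell. So the Bellman equation determines values for the gates, then for the tests, and then new values $F(y)_c$ for the cells. The map $F$ is a contraction, and its fixed point is $V^*$ restricted to the cells. Let
$$\mathcal Y=\{y:\ y_c\ge D_k\text{ for }c\in P_k\text{ and }y_c\le-D_k\text{ for }c\in N_k,\text{ for all }k\}.$$
This set is closed, and it is nonempty because the certificates are disjoint. We show that every $y\in\mathcal Y$ gives the claimed bounds on the outputs and satisfies $F(y)\in\mathcal Y$. The fixed point then lies in $\mathcal Y$, which proves the lemma.

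We repeatedly use that $\gamma^\ell z\ge(1-1/D)z\ge z-1$ for $0\le z\le D$.

*Outputs.* We use induction on $k$. True outputs of earlier circuits and cells in $P_k$ have value at least $D_k$. Set these inputs to $1$ and all other inputs to $0$. A gate's value is $\gamma$ times the maximum or minimum of its inputs' values. Hence a gate of depth $t$ that evaluates to $1$ has value at least $\gamma^tD_k$. By Lemma 4, every true output of $\mathcal C_k$ evaluates to $1$, so its value is at least $D_k-1$.

For false outputs, argue symmetrically. Set the false earlier outputs and the cells in $N_k$ to $0$, and set all other inputs to $1$.

*Selectors.* If $c\in P_k$, all inputs to the $k$th term of $\mathrm{sel}_c$ have value at least $D_k-1$. So $\mathrm{sel}_c$ has value at least $D_k-2$.

If $c\in N_k$, every term has an input of value at most $-(D_k-1)$. For a term $k'\le k$ this input is $[c\in P_{k'}]$, and for a term $k'>k$ it is $[c\notin N_k]$. So $\mathrm{sel}_c$ has value at most $-(D_k-2)$.

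*Cells in $P_k$.* Max moves to the test containing the arm planted for $k$, and mixes equally between that arm and challenge $k$. The bracket in (3) has the following lower bounds:

| Column | Arm | Challenge $k$ |
|---|---|---|
| $b=k$ | $(D_k-3)+15$ | $(D_k-2)-5$ |
| $b<k$ | $(D_k-3)-5$ | $(D_k+18)-5$ |
| $b>k$ | $(D_k-3)-5$ | $(D_k-2)+15$ |

In each case the average exceeds $D_k+2$. Hence $F(y)_c\ge\gamma^\ell(D_k+2)\ge D_k$.

*Cells in $N_k$.* No arm of the cell is planted for $k$. Min plays column $k$ at every test. The bracket in (3) is then at most

- $-(D_k-3)-5$ against an arm,
- $-(D_k-2)-5$ against a challenge $k'\ge k$,
- $-(D_k+18)+15$ against a challenge $k'<k$.

Each of these is at most $-(D_k+2)$. Hence $F(y)_c\le-\gamma^\ell(D_k+2)\le-D_k$. ∎

**Lemma 6.** *If the boards are regular, Max's policy in any $\epsilon$-equilibrium at $s_0$ of the rescaled game determines $\rho_1,\dots,\rho_R$.*

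*Proof.* Max can answer $k$ with $\rho_k$, so $V^*(s_0)\ge0$ by Lemma 5. Fix a policy for Max. Let Min name $k$ and then play a fixed action while Max chooses a row.

Suppose Max chooses a row other than $\rho_k$ with probability at least $1/2$. Min can move to Draw after $\rho_k$, and otherwise enter the gate and play optimally. By Lemma 5, this holds Max to at most $-\frac12(D/2-2)\le-D/5$ units. After rescaling, Max's loss is at least $\theta H/10>\epsilon$.

So in an $\epsilon$-equilibrium, $\rho_k$ is the unique row chosen with probability above $1/2$. ∎

#### A.1.3 The Cost of One Board

Consider one board and its planted arms. An algorithm may sample any arm of any cell against that board's column. The outcome has law $Q_1$ if the arm is planted and law $Q_0$ otherwise. Using $\mathrm{kl}(p,q)\le(p-q)^2/(q(1-q))$ and $\theta\le1/30$,
$$\mathrm{KL}(Q_0\|Q_1)=\frac1D\,\mathrm{kl}\Big(\frac{1-5\theta}2,\frac{1+15\theta}2\Big)\le\lambda:=\frac{600\,\theta^2}{D}.$$
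Let $\tau=2\cdot10^{-6}K/\lambda$ and $t_0=n\tau/1000$.

**Lemma 7.** *An algorithm that takes at most $mt_0/100$ samples outputs $\rho$ with probability at most $0.18$.*

*Proof.* We may assume the algorithm is deterministic. Given a transcript, define for each cell
$$\Lambda_c=\frac1K\sum_{\text{arms }a\text{ of }c}\ \prod_{\text{samples }o\text{ of }a}\frac{Q_1(o)}{Q_0(o)} .$$
Let $q$ be the probability of the transcript when all cells are off. For any on/off pattern, its probability is $q\prod_{c\text{ on}}\Lambda_c$. Call $c$ *resolved* if $\Lambda_c\notin[1/2,2]$.

*Step 1: resolving a cell is expensive.* We claim that, for any algorithm and any pattern, the probability that $c$ ends up resolved with at most $\tau$ samples is at most $0.003$.

Stop the algorithm just before its number of samples from $c$ would exceed $\tau$. Let $\mathbb P_0$ and $\mathbb P_1$ be the laws of the stopped transcript with $c$ off and on, keeping the rest of the pattern fixed. Then $d\mathbb P_1/d\mathbb P_0=\Lambda_c$.

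Under $\mathbb P_0$, a uniformly random arm of $c$ is sampled at most $\tau/K$ times in expectation. By convexity and the chain rule, $\mathrm{KL}(\mathbb P_0\|\mathbb P_1)\le\lambda\tau/K$. Pinsker's inequality bounds the total variation distance by $0.001$.

On each of the events $\{\Lambda_c>2\}$ and $\{\Lambda_c<1/2\}$, one law is at least twice the other. So the larger probability is at most $0.002$ and the smaller is at most $0.001$. Each law is the larger one on only one of the two events, which proves the claim.

*Step 2: most cells of a lightly sampled row stay unresolved.* Fix a row $i$. Stop the algorithm just before its number of samples from row $i$ would exceed $t_0$. Call the stopped transcript *quiet* if at most $n/8$ of the $3n$ cells in row $i$ are resolved.

At most $n/1000$ of these cells receive more than $\tau$ samples. By Step 1, the expected number of resolved cells in the row is at most $n/1000+0.009n=n/100$. So under any pattern, the transcript is quiet with probability at least $0.92$.

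*Step 3: a quiet transcript says little about its row.* Let $\mathbb P^i$ be the law of the stopped transcript given $\rho=i$. Let $\mathbb P^\varnothing$ be its law on a *null* board, where $\sigma$ and all words are uniform and independent, and every row has its hole off. We claim that $\mathbb P^i\le5\,\mathbb P^\varnothing$ on quiet transcripts.

Put $\Gamma=\prod_j\Lambda_{(i,j)}$ and $\Omega(w)=\prod_j\Lambda_{(i,j,w(j))}$. Expectations of $\Omega$ are over a uniform $w$. Under $\mathbb P^\varnothing$, the rows are independent, and row $i$ contributes the likelihood factor
$$\Gamma\cdot\mathbb E[\Omega]\cdot\frac1n\sum_j\Lambda_{(i,j)}^{-1}\ \ge\ \frac7{16}\,\Gamma\,\mathbb E[\Omega].$$

Under $\mathbb P^i$ and given $\sigma$, row $i$ contributes $\Gamma\,\mathbb E[\Omega\mid Gw=\sigma]$. Expanding the indicator of $Gw=\sigma$ in characters gives
$$\mathbb E[\Omega\mid Gw=\sigma]=\mathbb E[\Omega]\sum_{u\in\mathbb F_2^\kappa}(-1)^{u\cdot\sigma}\prod_{j:\,(u^\top G)_j=1}\xi_j,\qquad \xi_j=\frac{\Lambda_{(i,j,0)}-\Lambda_{(i,j,1)}}{\Lambda_{(i,j,0)}+\Lambda_{(i,j,1)}} .$$
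We always have $|\xi_j|\le1$, and $|\xi_j|\le3/5$ if neither data cell at position $j$ is resolved. For $u\neq0$, the product contains at least $n/4-n/8$ such positions. The sum is therefore at most $1+2^{n/16}(3/5)^{n/8}\le2$, for every $\sigma$.

Given $\sigma$, the other rows contribute the same factors under both laws, and these factors do not involve $\sigma(i)$. Averaging over $\sigma$ bounds the likelihood ratio by $32/7<5$.

*Step 4: conclusion.* Let $E_i$ be the event that the algorithm outputs $i$ or requests more than $t_0$ samples from row $i$. This event is determined by the transcript stopped as in Step 2. By Steps 2 and 3,
$$\mathbb P^i(E_i)\le0.08+5\,\mathbb P^\varnothing(E_i).$$
In any run, at most $1+m/100$ of the events $E_i$ occur. Averaging over $i$ and using $m\ge100$, the success probability is at most $0.08+\frac5m(1+\frac m{100})\le0.18$. ∎

#### A.1.4 Proof of Theorem 1

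Suppose the algorithm takes at most $T^*$ samples in expectation in every game. Run it on a random game from A.1.2. The law of a sample depends on board $k$ only if it is taken at a test against column $k$, or against a duplicate of that column. For some $k$, the expected number of such samples is at most $T^*/R$.

We obtain an algorithm for a single board as follows. Use the given board as board $k$, and simulate the other boards. Abort if more than $4T^*/R$ samples of the given board are requested. Otherwise decode $\rho_k$ by Lemma 6.

By Markov's inequality and the bound on irregularity, this succeeds with probability at least $\frac23-\frac14-0.01>0.18$. Lemma 7 then gives $4T^*/R>mt_0/100$. Since $mng\ge S/24$ and $A-R\ge A/2$,
$$T^*=\Omega\Big(\frac{R\,mnK}{\lambda}\Big)=\Omega\Big(\frac{R\,SA\,D}{\theta^2}\Big)=\Omega\Big(\frac{R\,SA\,H^3}{\epsilon^2\,\ell}\Big).$$
Substituting $R$ and $\ell$, and using $A\ge B$, gives the theorem. ∎

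### A.2 Analysis for Discounted Local Learning

Replacing $r$ by $1-r$ and $x$ by $H-x$ negates $Y^x$ and exchanges the roles of the players. It therefore suffices to argue for Max in both lemmas.

*Proof of Lemma 1.* Let $W$ and $W'$ be the total weights of Max and Min. Condition on the rounds before $t$, and let $\bar y$ be the mean of $Y^x$ under $(\mu_t,\nu_t)$. In round $t$, the two totals are multiplied by independent factors with means $1+\alpha\bar y$ and $1-\alpha\bar y$. So $WW'$ is a nonnegative supermartingale starting at $1$. With probability at least $1-\delta'$, it ends at most $1/\delta'$.

Let $L=(A+B)/\delta'$. For an action $b$, let $M_t(b)$ be the factor applied to its weight in round $t$, and let $e_t(b)$ be the conditional mean of $1/M_t(b)$. The product $\prod_t(M_t(b)e_t(b))^{-1}$ has mean $1$. By Markov's inequality and a union bound, with probability at least $1-\delta'$ this product is at most $L$ for all actions of both players.

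Suppose both events hold and Max wins. Then $W'\le\sqrt{1/\delta'}$, so $\prod_tM_t(b)\le BW'\le L$ for every $b$. Hence $\prod_te_t(b)\ge L^{-2}$. Since $(1-\alpha y)^{-1}=1+\alpha f(y)$, the AM–GM inequality gives
$$1+\alpha\,\mathbb E_{a\sim\bar\mu,\,s'}f(Y^x)=\frac1T\sum_te_t(b)\ge L^{-2/T}\ge1-\frac{2\ln L}T\ge1-\alpha^2H.\qquad∎$$

*Proof of Lemma 2.* Write $v=\underline v$ and $Z=Y^{v}$. Fix $s$ and $b$, and take expectations over $a\sim\hat\mu(s)$ and $s'$.

If a contest at $(s,x)$ attains (1), then
$$\gamma x(s')-x(s)\le\gamma v(s')+\gamma\max(x-v)-x(s)=\gamma v(s')-v(s).$$
So $Y^x\le Z$, and Lemma 1 gives $\mathbb Ef(Z)\ge-\alpha H$. If no contest attains (1), then $v(s)=0$ and $Z\ge0$, so the same bound holds.

Since $\gamma v(s')=v(s)+Z-r$ and $(Z-r)^2\ge Z^2/2-1$, we have
$$\gamma v(s')^2-v(s)^2\ \ge\ (v(s)+Z-r)^2-v(s)^2\ \ge\ 2v(s)Z+Z^2/2-3H .$$
Let $\tilde v=v+8\alpha v^2$ and $\omega=1+16\alpha v(s)$, so that $\omega\in[1,2]$. Then
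$$r+\gamma\tilde v(s')-\tilde v(s)\ \ge\ \omega Z+4\alpha Z^2-24\alpha H\ \ge\ \omega f(Z)-24\alpha H .$$
The right-hand side has expectation at least $-26\alpha H$. Summing with discounts along the play of $\hat\mu$ against any $\nu$ gives
$$V^{\hat\mu,\nu}\ge\tilde v-26\alpha H^2\ge\underline v-\epsilon/4 .$$
Symmetrically, $V^{\mu,\hat\nu}\le\overline v+\epsilon/4$ for every $\mu$. Thus $V^*$ lies between these two bounds, which differ by at most $\epsilon$. ∎

*Proof of Theorem 2.* Let $E$ be the epoch bound in Lemma 3, and set $\delta'=\delta/(2SE)$. With probability at least $1-\delta$, the conclusion of Lemma 1 holds for every contest. Lemmas 2 and 3 then give correctness. The number of samples is at most $ES(A+B)T$, where $E=\tilde O(H)$ and $T=\tilde O(H^3/\epsilon^2)$. ∎

The proof of Lemma 2 uses only that $v\in[0,H]^S$ is at most the right-hand side of (1) evaluated at $v$. Every iterate of (1) started from $0$ has this property. So (1) and (2) can be replaced by $\tilde O(H)$ iterations each, at the cost of a constant factor in $\epsilon$. The algorithm therefore runs in time polynomial in $S,A,B,H,1/\epsilon$ and $\log(1/\delta)$.

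### A.3 Analysis for Balanced Local Learning

**Lemma 8.** *Algorithm 3 runs for at most $1+2S\log_2(16H^2/\epsilon+1)$ epochs and ends with $\max(\overline v-\underline v)\le\epsilon/2$.*

*Proof.* Every candidate has $y\ge0$ and $z\le H$, and $\phi_{y,z}$ is positive. So clipping $x$ to $[0,H]^S$ never increases $\phi_{y,z}(x)$. The locked vector therefore minimizes the convex function $\sum\phi_{y,z}$ over all of $\mathbb R^S$, and $0$ is a subgradient there.

This means that each candidate can split one unit of weight among the vectors
$$\{e_s: x(s)-y(s)=\phi_{y,z}(x)\}\ \cup\ \{-e_s: z(s)-x(s)=\phi_{y,z}(x)\}$$
so that, for every $s$, the total weights on $e_s$ and $-e_s$ are equal. Whoever wins at $s$, every candidate with weight on one of these two vectors is deleted. The deleted candidates thus carry at least half of the total weight, so each epoch deletes at least half of the candidates. Initially there are at most $(16H^2/\epsilon+1)^{2S}$ of them.

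Now let $y$ be $\underline v+H\zeta$ rounded up to multiples of $\zeta$, and let $z$ be $\overline v-H\zeta$ rounded down. These vectors lie in the required ranges. Suppose $(y,z)$ is a candidate. If Max won at $(s,x)$, then (1) and $\gamma(H+1)\le H$ give
$$x(s)-y(s)\le\gamma\max(x-\underline v)-H\zeta\le\gamma\max(x-y)+\gamma(H+1)\zeta-H\zeta\le\gamma\,\phi_{y,z}(x)<\phi_{y,z}(x).$$
So this win does not delete $(y,z)$. By symmetry, neither does any win by Min. This contradicts the fact that all candidates are deleted.

Hence $z\le y$ in every coordinate, and $\overline v-\underline v\le2(H+1)\zeta\le\epsilon/2$. ∎

*Proof of Theorem 3.* Repeat the proof of Theorem 2 with Lemma 8 in place of Lemma 3, so that $E=\tilde O(S)$. ∎
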